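# A short proof of the perfect simulation theorem for counting processes with a Kalikow decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phi, Löcherbach and Reynaud-Bouret showed that a counting process on a countable network with a bounded, subcritical Kalikow decomposition has a unique stationary law, which a backward–forward algorithm samples exactly. We give a short proof from two textbook facts about Poisson processes: Mecke's formula and Rényi's theorem. It uses no branching process, extension theorem or auxiliary algorithm, and it proves the thinning representation instead of quoting it. We also make precise the role of the invariant subspace in the original statement.

## 1. Introduction

A Kalikow decomposition writes the intensity of a counting process as a sum of terms, each depending on a bounded part of the past. The main theorem of Phi, Löcherbach and Reynaud-Bouret [PLR, Theorem 1] derives from such a decomposition the existence, uniqueness and exact simulation of the stationary process.

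**Previous proofs.** The proof in [PLR] follows the clan-of-ancestors method of [FFG] and [GGLO]. It has four parts.

1. The ancestors of a point do not form a tree, because neighborhoods overlap. To prove termination, one resamples the overlaps to build a dominating branching process and applies the Galton–Watson extinction criterion. This extends an argument of [PMR].
2. The laws of the outputs in bounded windows are glued together by Kolmogorov's extension theorem.
3. A second algorithm, started from a fixed past, is coupled with the first. Stationarity and uniqueness are obtained in the large-time limit.
4. The passage between intensities and thinnings uses [PLR, Proposition 1] and a quoted representation theorem [BM, Lemmas 3 and 4].

We know of no simpler proof of the theorem in the literature. The closest recent work is that of Gonçalves and Mauffret [GM], on a particular Hawkes model with resets. They define the process directly as a function of the Poisson noise, as we do. They retain the Galton–Watson domination, and they prove uniqueness among laws satisfying the thinning equation. For Lipschitz intensities, existence and uniqueness go back to [K, BM, M], which do not treat the algorithm.

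**What is new.** Our contribution is the following shorter argument.

- We count *chains* of ancestors in the Poisson process itself. Time decreases strictly along a chain, so overlaps play no role. A one-line induction replaces part 1.
- Once the chains are finite, the thinning equation has exactly one solution, for a deterministic reason. This solution is automatically stationary, and the algorithm evaluates it. This replaces parts 2 and 3.
- Mecke's formula gives the intensity of this solution. Conversely, one void probability shows that every process with this intensity solves the equation. This replaces part 4.

The same argument gives uniqueness among all two-sided processes, stationary or not.

The techniques themselves are classical. Path counting comes from percolation [BH]; see [GLM] for a recent use in perfect simulation. Iterating a thinning equation is the method of [K, BM]. In Step 4, the reconstruction of the noise is the one behind [BM, Lemma 4], and the quantity $M$ is the usual exponential martingale. See [GWZ, LORS] for recent forms of that construction.

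## 2. Statement

### Processes and intensities

All sets and functions below are measurable. Let $I$ be countable. A subset of $I\times\mathbb R$ is *bounded* if it lies in some $J\times[a,b]$ with $J$ finite. We write $B+t$ for the time shift of $B$ by $t$.

As in [PLR], a *configuration* is a set $x\subset I\times\mathbb R$ with finitely many points in each bounded set and no two points at the same time. A *process* is a random configuration. Let $\mathcal X$ be the set of configurations in $I\times(-\infty,0)$. The past of $x$ seen from time $t$ is
$$x_t=\{(j,r-t):(j,r)\in x,\ r<t\}\in\mathcal X .$$

Let $\phi^i:\mathcal X\to[0,\infty)$ for $i\in I$, and let $s\in[-\infty,\infty)$. A process $Z$ has *intensity $\phi$ after time $s$* if, for all $i$ and all $H\ge0$,
$$\mathbb E\sum_{t>s:\,(i,t)\in Z}H(t,Z_t)=\mathbb E\int_s^\infty H(t,Z_t)\,\phi^i(Z_t)\,dt. \tag{1}$$
This is the usual definition, since the processes $H(t,Z_t)$ are the predictable processes of the natural filtration. When no time is mentioned, $s=-\infty$.

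### Hypotheses

Fix $\mathcal Y\subset\mathcal X$. The hypotheses of [PLR, Theorem 1] are as follows.

**(D) Decomposition.** For each $i$ there is a countable family $\mathbf V^i$ of bounded sets $v\subset I\times(-\infty,0)$. Each $v$ comes with a constant $\Gamma^i_v\ge0$ and a function $\Delta^i_v(x)\ge0$ depending only on $x\cap v$. The sum $\Gamma^i=\sum_v\Gamma^i_v$ lies in $(0,\infty)$, and
$$\phi^i(x)=\sum_v\Delta^i_v(x),\qquad \Delta^i_v(x)\le\Gamma^i_v\qquad\text{for }x\in\mathcal Y.$$

**(S) Subcriticality.** With $|B|=\sum_j\Gamma^j\,\mathrm{Leb}\{t:(j,t)\in B\}$,
$$\gamma:=\sup_i\sum_{v\in\mathbf V^i}\frac{\Gamma^i_v}{\Gamma^i}\,|v|<1 .$$

**(I) Invariance.** The process with intensity $\phi$ can be started from a past in $\mathcal Y$, and whenever it is, its past remains in $\mathcal Y$.

The rates $\Gamma^i$ need not be bounded in $i$. Since (D) does not constrain $\phi$ outside $\mathcal Y$, we set
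$$\bar\phi^i(x)=\sum_v\min\{\Delta^i_v(x),\Gamma^i_v\},\qquad x\in\mathcal X .$$
Thus $\bar\phi=\phi$ on $\mathcal Y$.

### The algorithm

An *atom* is a quadruple $a=(i,t,v,u)$ with $i\in I$, $t\in\mathbb R$, $v\in\mathbf V^i$ and $0<u\le\Gamma^i_v$. Its *location* is $(i,t)$ and its *neighborhood* is $D(a)=v+t$. A configuration $x$ *accepts* $a$ if
$$u\le\Delta^i_v(x_t).$$
This condition depends on $x$ only through $x\cap D(a)$.

Let $m$ be the measure on atoms given by counting measure in $(i,v)$ and Lebesgue measure in $(t,u)$. Let $N$ be a Poisson process with intensity measure $m$. This is the randomness used in [PLR]: node $i$ receives proposals at rate $\Gamma^i$, and each proposal picks $v$ with probability $\Gamma^i_v/\Gamma^i$ and carries a uniform variable $u/\Gamma^i_v$. Almost surely, the atoms of $N$ have distinct times and their locations form a configuration.

A *chain of length $n$ from $F$* is a sequence $a_0,\dots,a_n$ of atoms of $N$, with $a_0$ located in $F$ and each $a_{k+1}$ located in $D(a_k)$. The *clan* of $F$ is the set of atoms that occur in such chains.

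Given a bounded window $F$, such as $\{i\}\times[0,t_{\max}]$, the algorithm makes two passes.

- **Backward.** Find the clan of $F$, generation by generation.
- **Forward.** Start from $x=\emptyset$. Examine the atoms of the clan in increasing time, and add the location of each to $x$ if the current $x$ accepts it. Output $x\cap F$.

In [PLR] the atoms located in $F$ are treated one after another, and earlier marks and decisions are kept. The proof covers this order too: it only uses that each atom is examined after those located in its neighborhood.

### The theorem

A *stationary law in $\mathcal Y$* is the law of a stationary process $Z$ with intensity $\phi$ and $Z_0\in\mathcal Y$ a.s. A subset of $\mathcal X$ is *local* if it is a countable intersection of sets, each determined by the points in some bounded window.

**Theorem.** *Assume* (D) *and* (S). *There is a stationary process $Z^*$, a function of $N$, with the following properties. Write $\mu$ for its law.*

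**(a)** *For every bounded $F$, the clan of $F$ has mean size at most $|F|/(1-\gamma)$. Almost surely, the algorithm stops and outputs $Z^*\cap F$.*

**(b)** *$Z^*$ has intensity $\bar\phi$. Every process with intensity $\bar\phi$, stationary or not, has law $\mu$.*

**(c)** *If $Z$ has intensity $\bar\phi$ after time $0$, then for every bounded $F$ the law of $(Z-t)\cap F$ converges in total variation to that of $Z^*\cap F$ as $t\to\infty$.*

**(d)** *Assume also* (I). *The process with intensity $\phi$ started in $\mathcal Y$ converges to $\mu$ in the sense of* (c), *every stationary law in $\mathcal Y$ equals $\mu$, and $Z^*$ has the untruncated intensity $\sum_v\Delta^i_v$. Moreover, $\mathbb P(Z^*_0\in L)=1$ for every local set $L\supset\mathcal Y$. In particular, if $\mathcal Y$ is local, then $\mu$ is the unique stationary law in $\mathcal Y$.*

**Relation to the original wording.** The conclusion of [PLR] is that there is "a unique stationary distribution in restriction to $\mathcal Y$", sampled exactly by the algorithm. The argument there addresses stationarity, convergence from $\mathcal Y$, uniqueness and exactness. The theorem above gives all four for every invariant $\mathcal Y$.

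One could read the wording as also asserting that $\mu$ is carried by $\mathcal Y$. For arbitrary invariant $\mathcal Y$, that assertion is false. Take one node, $\phi\equiv1$, the single neighborhood $\emptyset$ with $\Delta_\emptyset=\Gamma_\emptyset=1$, and let $\mathcal Y$ be the set of finite pasts. Then (D), (S) and (I) hold. But the only stationary process with this intensity is the unit Poisson process, whose past is infinite.

Part (d) gives this stronger reading in every case where it is true: if there is any stationary law in $\mathcal Y$, it is $\mu$. It also shows that the stronger reading always holds for local $\mathcal Y$. This includes $\mathcal X$ itself. It includes the space to which [PLR] applies the theorem, in which the points of each node are more than $\delta$ apart.

## 3. Proof

We use two standard facts [LP, Chapters 4 and 6].

**Mecke's formula.** For $h\ge0$, we have $\mathbb E\sum_{a\in N}h(a,N)=\int\mathbb E\,h(a,N\cup\{a\})\,m(da)$. Hence, if $h(a,N)$ depends on $N$ only through the atoms strictly earlier than $a$,
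$$\mathbb E\sum_{a\in N}h(a,N)=\int\mathbb E\,h(a,N)\,m(da). \tag{2}$$

**Rényi's theorem.** A simple, locally finite point process is Poisson with the diffuse, locally finite intensity measure $m$ if it avoids each bounded set $B$ with probability $e^{-m(B)}$. Here a set of atoms is called bounded if its set of locations is bounded.

### Step 1. Clans are finite

Let $c_n(F)$ be the number of chains of length $n$ from $F$. We claim that
$$\mathbb E\,c_n(F)\le\gamma^n|F|\qquad\text{for all bounded }F.$$
For $n=0$ this is an equality. Next, $c_{n+1}(F)$ is the sum of $c_n(D(a))$ over the atoms $a\in N$ located in $F$, and $c_n(D(a))$ involves only atoms earlier than $a$. By (2), the induction hypothesis and (S),
$$\mathbb E\,c_{n+1}(F)=\sum_i\int \mathbf 1_F(i,t)\sum_v\Gamma^i_v\,\mathbb E\,c_n(v+t)\,dt\le\gamma^n\sum_i\int\mathbf 1_F(i,t)\sum_v\Gamma^i_v|v|\,dt\le\gamma^{n+1}|F|.$$

Every atom of the clan ends some chain from $F$. So the clan has mean size at most $\sum_n\mathbb E\,c_n(F)\le|F|/(1-\gamma)$. Exhausting $I\times\mathbb R$ by a sequence of boxes, we see that almost surely $\sum_nc_n(F)<\infty$ for all bounded $F$ simultaneously.

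### Step 2. The algorithm evaluates a stationary fixed point

For a configuration $x$, let $Tx$ be the set of locations of the atoms of $N$ accepted by $x$. Since acceptance of $a$ depends only on $x\cap D(a)$:

> $(*)$ Any point at which $Tx$ and $Ty$ differ is the location of an atom $a\in N$ such that $x$ and $y$ differ in $D(a)$.

By induction, if $T^n\emptyset$ and $T^{n+1}\emptyset$ differ in $F$, there is a chain of length $n$ from $F$. By Step 1, the sequence $T^n\emptyset$ is therefore a.s. eventually constant on every bounded set. Put
$$Z^*=\liminf_{n\to\infty}T^n\emptyset .$$
Each $D(a)$ is bounded, so we may pass to the limit in $T^{n+1}\emptyset=T(T^n\emptyset)$. This gives $Z^*=TZ^*$ a.s.

Each $T^n\emptyset$ is a measurable function of $N$ that commutes with time shifts, and its part before time $t$ depends only on the atoms before $t$. The same holds for $Z^*$. In particular, $Z^*$ is stationary.

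When the forward pass examines $a$, it has already examined all atoms located in $D(a)$. By induction along the pass, the current $x$ agrees with $Z^*$ on $D(a)$. So $a$ is accepted exactly when its location lies in $TZ^*=Z^*$. This proves (a).

### Step 3. The fixed point has intensity $\bar\phi$

For fixed $(i,t)$, the pairs $(v,u)$ such that $x$ accepts $(i,t,v,u)$ form a set of measure
$$\sum_v\int_0^{\Gamma^i_v}\mathbf 1\{u\le\Delta^i_v(x_t)\}\,du=\bar\phi^i(x_t). \tag{3}$$
Apply (2) with $h=H(t,Z^*_t)\,\mathbf 1\{u\le\Delta^i_v(Z^*_t)\}$ on the atoms of node $i$, and $h=0$ on the others. Since $Z^*=TZ^*$, the left side is $\mathbb E\sum_{t:(i,t)\in Z^*}H(t,Z^*_t)$. By (3), the right side is $\mathbb E\int H(t,Z^*_t)\bar\phi^i(Z^*_t)\,dt$. This is (1).

### Step 4. Every process with intensity $\bar\phi$ solves the same equation

Let $Z$ have intensity $\bar\phi$ after time $s\ge-\infty$. We construct, on an extension of its probability space, a Poisson process $N$ such that $Z=TZ$ after time $s$.

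Let $A$ be the set of all possible atoms later than $s$ that $Z$ accepts. By (3), its section above $(i,t)$ has measure $\bar\phi^i(Z_t)$ for $t>s$. Taking $H=\mathbf 1\{\bar\phi^i=0\}$ in (1) shows that this measure is a.s. positive at every point of $Z$ later than $s$.

Given $Z$, form $N$ from the following independent choices:

- above each point of $Z$ later than $s$, one atom chosen uniformly in the section of $A$;
- outside $A$, a Poisson process with intensity measure $m$.

Then $Z=TZ$ after time $s$ by construction. It remains to check that $N$ is Poisson.

Fix a bounded set $B$ of atoms. Let $q^i(t)\in[0,1]$ be the proportion of the section of $A$ above $(i,t)$ that lies in $B$, with $q^i(t)=0$ if the section is null. Define
$$M_r=\prod_{(i,t)\in Z,\ t<r}\bigl(1-q^i(t)\bigr)\cdot\exp\Bigl(\sum_i\int_{-\infty}^rq^i(t)\,\bar\phi^i(Z_t)\,dt\Bigr).$$
For $r=\infty$ the exponent is $m(B\cap A)$. Hence
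$$\mathbb P(N\cap B=\emptyset\mid Z)=\prod_{(i,t)\in Z}\bigl(1-q^i(t)\bigr)\cdot e^{-m(B\setminus A)}=e^{-m(B)}M_\infty .$$

Only finitely many factors differ from $1$, and they occur at distinct times. Adding up the continuous growth and the jumps of $M$ gives
$$M_\infty=1+\sum_i\int M_t\,q^i(t)\,\bar\phi^i(Z_t)\,dt-\sum_{(i,t)\in Z}M_t\,q^i(t).$$
The integral term is at most $m(B)e^{m(B)}$. Also, $M_tq^i(t)$ is a function of $(t,Z_t)$ that vanishes for $t\le s$. By (1), the last two terms have the same finite expectation, so $\mathbb E M_\infty=1$.

Thus $\mathbb P(N\cap B=\emptyset)=e^{-m(B)}$. By Rényi's theorem, $N$ is Poisson with intensity measure $m$.

### Step 5. Uniqueness and convergence

Keep $Z$ and $N$ from Step 4, and build $Z^*$ from this $N$. For bounded $F$, let $R$ be the union of $F$ and the neighborhoods of the atoms of its clan. By Step 1, $R$ is a.s. bounded, so the infimum $\tau(F)$ of its times satisfies $\tau(F)>-\infty$. Every atom of $N$ located in $R$ belongs to the clan, so its neighborhood lies in $R$.

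Suppose $\tau(F)>s$. Then $Z=TZ$ and $Z^*=TZ^*$ on $R$. If $Z$ and $Z^*$ differed in $R$, there would be an earliest point of $R$ at which they differ, and $(*)$ would give an earlier one. Therefore
$$\mathbb P(Z\cap F\ne Z^*\cap F)\le\mathbb P(\tau(F)\le s). \tag{4}$$

For $s=-\infty$ the right side is zero for every $F$, so $Z=Z^*$ a.s. With Step 3, this proves (b).

For $s=0$, apply (4) to $F+t$. The right side equals $\mathbb P(\tau(F)\le-t)$, which tends to zero. Since $Z^*$ is stationary, this proves (c).

### Step 6. The subspace $\mathcal Y$

If $Z_t\in\mathcal Y$ a.s. for each $t>s$, then by Fubini's theorem (1) is the same statement for $\phi$ and for $\bar\phi$. So (b) applies to any stationary law in $\mathcal Y$. By (I), part (c) applies to a process $Z$ started in $\mathcal Y$.

Take such a $Z$, and let $C\supset\mathcal Y$ be determined by a bounded window. Then $\mathbb P(Z_t\in C)=1$ for all $t>0$, so (c) gives $\mathbb P(Z^*_0\in C)=1$. Taking countable intersections, the same holds for every local set containing $\mathcal Y$. By stationarity it holds with $Z^*_t$ in place of $Z^*_0$.

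The choice $C=\{\Delta^i_v\le\Gamma^i_v\}$ shows that the truncation in $\bar\phi(Z^*_t)$ is a.s. inactive, so $Z^*$ has intensity $\sum_v\Delta^i_v$. Finally, if $\mathcal Y$ is local, then $Z^*_t\in\mathcal Y$ a.s. for each $t$. Hence $Z^*$ has intensity $\phi$, and $\mu$ is a stationary law in $\mathcal Y$. This proves (d). $\blacksquare$

**Remark on implementation.** As in [PLR], we described the algorithm with $N$ drawn in advance. In practice, one draws fresh atoms on the unvisited part of each neighborhood when it is opened. This does not change the law of the output. Given what has been found so far, the next region is a fixed set, and a Poisson process has independent restrictions to a set and its complement. By induction, $N$ remains conditionally Poisson on the unvisited region. The same holds, by lack of memory, when the next atom of the target window is found by an exponential waiting time.
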